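\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\CM}{\mathcal M}
\newcommand{\tG}{\tilde G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reals}{\mathbb R}
\newcommand{\Ralg}{R_{\mathrm{alg}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Central extensions]{A short proof of the Hrushovski--Peterzil--Pillay theorems on central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski, Peterzil and Pillay proved that a definably connected central extension of a semisimple group in an o-minimal structure is bi-interpretable with the pair formed by its kernel and quotient, and is elementarily equivalent to a semialgebraic extension. They went on to show that a definably compact, definably connected group $G$ (i) is an almost direct product of an abelian and a semisimple definable group, and (ii) is elementarily equivalent to $G/G^{00}$, through an elementary section. We give a short proof of these results for o-minimal expansions of ordered groups.
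\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The purpose of this paper is to simplify the proof of the main results of \cite{HPP}, whose numbering we take from the arXiv version of November 2008. The principal one, Theorem 6.1 there, describes a definable central extension $A\to\tG\to G$ of a semisimple group in terms of the pure groups $G$ and $A$. It is our Theorem \ref{main}. In \cite{HPP} the ambient structure expands a real closed field unless $\tG$ is definably compact; here an ordered group is always enough. We also prove the almost direct decomposition (Corollaries 6.4 and 6.5 there, Theorem \ref{structure} here) and the existence of an elementary section of $G\to G/G^{00}$ (Theorem 7.1 there, Theorem \ref{section} here).

The proof is shorter for four reasons.
\begin{itemize}
\item Commutators in $\tG$ depend only on images in the centreless group $P=G/Z(G)$. Working with $P$ removes the analysis of finite covers in \cite[Theorem 4.4]{HPP}.
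\item The key finiteness statement, ``property $Z$'', follows from the product rule for the logarithmic derivative of a curve. We need no Lie algebra for the locally definable group $[\tG,\tG]$. Since the argument is local, we also avoid the separate treatment of linear and semi-bounded structures.
\item The group $\tG$ is then given by a semialgebraic cocycle on $P$ with finite image. One integration of this cocycle gives the almost direct decomposition, without a comparison of $\tG$ with a compact Lie group.
\item The same cocycle exhibits elementary subgroups of $\tG$. One choice is semialgebraic, and another is a complement to $\tG^{00}$. This replaces the model theory of abelian structures in \cite[\S7 and Appendix]{HPP}.
\end{itemize}

Sections 2 and 3 are condensed forms of arguments from \cite{HPP}, included to make the proof complete. The use of an $\Ad$-invariant complement in Section 4 also comes from \cite{HPP}, and Lemma \ref{atlas} is Weil's group chunk argument, as used in \cite{Pi88}. Cocycles with finite image describe covering groups in \cite[Theorem 8.5]{HPP}. For finite extensions, \cite[\S2]{BPP} builds sections from words and studies splitting over $G^{00}$. The integration in Section 5 is taken from a classical proof of Weyl's theorem that a compact semisimple Lie group has finite fundamental group. Conversano and Pillay \cite{CP} obtain the almost direct decomposition through o-minimal universal covers; they quote property $Z$ from \cite{HPP}, as does Baro \cite{Ba}. We do not treat Sections 8--10 of \cite{HPP}, or the question raised there of proving property $Z$ with no Lie algebras at all.

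\medskip
Except in Section 2, $\CM$ is an o-minimal expansion of an ordered group, so it has definable choice. Definability allows parameters and imaginaries. We write $\la G,A\ra$ for the two-sorted structure consisting of two pure groups, and $[H,H]_n$ for the set of products of $n$ commutators $[x,y]=xyx^{-1}y^{-1}$ in $H$. Definable groups carry the manifold topology of \cite{Pi88}. Definable homomorphisms are continuous, and surjective ones are open. A \emph{component} of a definable set is a definably connected component. A group is \emph{semisimple} if it has no infinite definable normal abelian subgroup.

We use the following results, all of which precede \cite{HPP} and are used there too.

\begin{fact}\label{ss}
Let $G$ be a nontrivial definably connected semisimple group, and let $P=G/Z(G)$.
\begin{enumerate}
\item $Z(G)$ is finite, and $P$ is a finite direct product of definably simple groups $P_i$ \cite[4.1]{PPS1}.
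\item There is a definable real closed field $R$, whose underlying ordered set is an open interval of $M$, such that each $P_i$ is definably isomorphic to $H_i(R)^0$. Here $H_i$ is a linear algebraic group over the field $\Ralg\subseteq R$ of real algebraic numbers \cite[4.1]{PPS1}, \cite[5.1 and its proof]{PPS3}. The Lie algebra of $P$ is semisimple \cite[2.34]{PPS1}.
\item In the pure group $P_i$ one can define a real closed or algebraically closed field $K$, and an isomorphism of $P_i$ with $H(K)^0$ for a linear algebraic group $H$ over $K$ \cite[1.1]{PPS2}.
\item Let $\CM$ be sufficiently saturated, and fix a copy of $\reals$ in $R$. If $P_i$ is not definably compact, it is abstractly simple \cite[6.3]{PPS3}. If it is definably compact, $P_i^{00}$ is the kernel of the standard part map $P_i\to P_i(\reals)$ \cite{Pi04}.
\end{enumerate}
\end{fact}

The references for (2) give one field for each factor, but these fields are definably isomorphic. Indeed, each is in definable bijection with a small subinterval of itself, which can be translated into $R$; and every infinite field definable in an o-minimal expansion of $R$ is definably isomorphic to $R$ or $R(\sqrt{-1})$ \cite{OPP}. We identify $P$ with $\prod H_i(R)^0$.

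\begin{fact}\label{ab}
Let $C$ be a definably connected group of dimension $d$.
\begin{enumerate}
\item If $C$ is abelian, it is divisible and $\Tor(C)\cong(\mathbb Q/\mathbb Z)^t$ for some $t\leq d$. If it is also definably compact, then $t=d$. (See \cite{EO,ES,Pe} for the compact case, and \cite{PSte} for the reduction to it.)
\item If $C$ is abelian and definably compact, and $\CM$ is sufficiently saturated, then $C^{00}$ is divisible and torsion-free \cite{BOPP,NIP,Pe}.
\item If $C$ is definably compact, then $C/Z(C)$ is trivial or semisimple \cite[5.4]{PSta}.
\end{enumerate}
\end{fact}

\section{The interpretability theorem}

Let $E:1\to A\to\tG\xrightarrow{\pi}G\to1$ be a central extension, viewed as a structure with three group sorts and two homomorphisms. Put
\[
w_n(x_1,y_1,\dots,x_n,y_n)=[x_1,y_1]\cdots[x_n,y_n],\qquad
\Omega_n(G)=\{x\in G^{2n}:w_n(x)=1\}.
\]
Central factors do not affect commutators. So evaluating $w_n$ on arbitrary lifts gives a well-defined map $k_n:G^{2n}\to[\tG,\tG]_n$, and $k_n^{-1}(A)=\Omega_n(G)$. If $x^*$ denotes the tuple $x$ written backwards, then $k_n(x^*)=k_n(x)^{-1}$.

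\begin{theorem}\label{interpret}
Let $E$ be definable in an arbitrary o-minimal structure. Suppose that $G=[G,G]_r$ and that $A\cap[\tG,\tG]_n$ is finite for all $n$. Let $\kappa:\Omega_{3r}(G)\to A$ be the restriction of $k_{3r}$.
\begin{enumerate}
\item Each $k_n$ is continuous, and is constant on every component of $\Omega_n(G)$.
\item The function $\kappa$ is $0$-definable in $E$. Conversely, an extension $E'$ of $G$ by $A$ is $0$-definable in $\la G,A,\kappa\ra$, and there is an isomorphism $E'\to E$ which is $0$-definable in $E$ and is the identity on $A$ and $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $k_n\circ\pi=w_n$ and $\pi$ is open, so $k_n$ is continuous. It takes finitely many values on $\Omega_n(G)$.

(2) The first assertion is clear. The map $j(a,x)=a\,k_r(x)$ sends $A\times G^{2r}$ onto $\tG$, and $j(a,x)j(a',x')j(a'',x'')=1$ exactly when
\[
(x,x',x'')\in\Omega_{3r}(G)\quad\text{and}\quad aa'a''\kappa(x,x',x'')=1.
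\]
In a group, equality and multiplication are definable from the relation $uvw=1$ and the identity element, which here is $j(1,\bar1)$. Hence their pullbacks under $j$ are $0$-definable in $\la G,A,\kappa\ra$. The inclusion of $A$ is $a\mapsto j(a,\bar1)$, and the projection is $j(a,x)\mapsto w_r(x)$. The required isomorphism is induced by $j$.
\end{proof}

Suppose that an expansion $\mathbf G$ of $G$ defines the components of all sets definable in the pure group (property $\rho$ of \cite{HPP}). Then $\kappa$ is definable in $\la\mathbf G,A\ra$ by (1), and (2) gives \cite[Theorem 2.1]{HPP}, with the code of $\kappa$ as the parameter.

\section{Semisimple groups}

From now on $E$ is a definable central extension with $\tG$ definably connected and $G$ semisimple. Let $P$ and $R$ be as in Fact \ref{ss}, and let $Z$ be the kernel of $\tG\to P$. Then $A$ has finite index in $Z$. If $G$ is trivial, the arguments below apply with $P$ trivial and $R$ left out.

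\begin{lemma}\label{perfect}
$G=[G,G]_r$ for some $r$, and $Z$ is the centre of $\tG$.
\end{lemma}

\begin{proof}
If $P_i$ is definably compact, each of its elements is a commutator, by transfer of Got\^o's theorem for $P_i(\reals)$ \cite[Theorem 6.55]{HM}. Otherwise $P_i$ is perfect in a saturated extension by Fact \ref{ss}(4), and so has finite commutator width. Thus $G=Z(G)[G,G]_n$ for some $n$. Since $Z(G)$ is finite, $[G,G]$ has finite index and equals $[G,G]_r$ for some $r$. By connectedness it is $G$.

For $z\in Z$, the map $g\mapsto[z,g]$ is a homomorphism $\tG\to A$ which factors through the perfect group $G$. It is therefore trivial, and $z$ is central. The converse holds because $P$ is centreless.
\end{proof}

\begin{lemma}\label{components}
The components of $\Omega_n(P)$ are definable in the pure group $P$.
\end{lemma}

\begin{proof}
We have $\Omega_n(P)=\prod\Omega_n(P_i)$. Each $P_i$ is the centralizer of the other factors, hence of finitely many elements, so it is definable in $P$. We may therefore assume that $P=H(K)^0$ as in Fact \ref{ss}(3), and it suffices to define the components in $K$.

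If $K$ is real closed, the components are semialgebraic. Otherwise $K$ is definably isomorphic to $R(\sqrt{-1})$, and $\Omega_n(P)$ is an affine variety. Irreducible varieties over $K$ are definably connected, by transfer from $\mathbb C$. So every component is a finite union of irreducible varieties.
\end{proof}

\section{Property $Z$}

Let $d=\dim\tG$. The next lemma is standard when $\CM$ expands $R$. In general the atlas it provides may be infinite, which does no harm.

\begin{lemma}\label{atlas}
$\tG$ has a definable chart at $1$, with values in $R^d$, whose translates form a $C^1$-atlas for which the group operations are $C^1$.
\end{lemma}

\begin{proof}
Small boxes in $M^d$ can be translated into $R^d$. Hence there are nonempty open sets $V_1,V_2,V_3\subseteq\tG$ with $V_1V_2\subseteq V_3$, each definably homeomorphic to an open subset of $R^d$. Definable maps are $C^1$ off a set of smaller dimension. So we can choose $(a,b)\in V_1\times V_2$ such that, in these coordinates, the maps $xy$, $xy^{-1}$ and $x^{-1}y$ are $C^1$ near $(a,b)$, $(ab,b)$ and $(a,ab)$ respectively.

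The three charts at $1$ given by $u\mapsto au\in V_1$, $u\mapsto ub\in V_2$ and $u\mapsto aub\in V_3$ are then $C^1$-compatible near $1$. The identities $(au)(vb)=a(uv)b$ and $(au)^{-1}(ab)=u^{-1}b$ show that multiplication and inversion are $C^1$ near the identity. Each inner automorphism is $C^1$ around points arbitrarily close to $1$, and hence, being a homomorphism, around $1$. As for Lie groups, these conditions ensure that the translates of a small enough chart form the required atlas.
\end{proof}

\begin{theorem}\label{Z}
$Z\cap[\tG,\tG]_n$ is finite for every $n$.
\end{theorem}

\begin{proof}
Let $V=R^d$ be the tangent space at $1$, and let $\Ad_g$ be the differential at $1$ of conjugation by $g$. This gives a definable representation of $P=\tG/Z$. Let $V_0$ be its space of fixed vectors. Representations of semisimple Lie algebras in characteristic $0$ are completely reducible, so $V=V_0\oplus W$ with $W$ invariant under the Lie algebra of $P$. The map $g\mapsto\Ad_gW$ from $P$ to the Grassmannian has zero differential at $1$, hence everywhere, so it is constant. Thus $W$ is $\Ad$-invariant, and $\Ad$ acts trivially on $V/W$.

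For a definable $C^1$-curve $\gamma$ from an interval $J\subseteq R$ to $\tG$, let $\dot\gamma(t)\in V$ be its velocity at $t$, moved to $1$ by right translation. The product rule reads
\[
(\gamma\delta)^{\textstyle\cdot}=\dot\gamma+\Ad_\gamma\dot\delta .
\]
So $\gamma\mapsto\dot\gamma(t)+W$ is a homomorphism from the group of such curves to the abelian group $V/W$. In particular it kills products of commutators.

Suppose that $Z\cap[\tG,\tG]_n$ is infinite. Then it contains an injective definable curve $\zeta$, whose domain $J$ we can shrink and translate into $R$. By definable choice, $\zeta=w_n(\gamma_1,\dots,\gamma_{2n})$ for definable curves $\gamma_i$. After shrinking $J$ again, each of these curves lies in one chart and is $C^1$. By the previous paragraph, $\dot\zeta(t)\in W$. But $g\zeta g^{-1}=\zeta$ for all $g$, so also $\dot\zeta(t)\in V_0$. Hence $\dot\zeta=0$ on $J$, contradicting injectivity.
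\end{proof}

\section{The main results}

\subsection{Interpretability and elementary equivalence}

\begin{theorem}\label{main}
Let $\CM$ be an o-minimal expansion of an ordered group. Let $E:1\to A\to\tG\to G\to1$ be a definable central extension, with $\tG$ definably connected and $G$ semisimple.
\begin{enumerate}
\item $E$ is bi-interpretable with $\la G,A\ra$ over one imaginary parameter, which is $0$-definable in $E$. The parameter codes a function to $A$ whose domain is $0$-definable in the pure group $G$, and which is constant on each component of that domain.
\item $E$ is elementarily equivalent to a semialgebraic central extension $1\to A'\to\tG'\to G'\to1$ over the real algebraic numbers, with $\dim\tG'=\dim\tG$. The equivalence can be made to respect the parameter in (1) and names for finitely many elements of $A$. If $\tG$ is definably compact, so is $\tG'$.
\end{enumerate}
\end{theorem}

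By Lemma \ref{perfect} and Theorem \ref{Z}, Theorem \ref{interpret} applies both to $E$ and to $1\to Z\to\tG\to P\to1$. From here on $k_n$ denotes the map $P^{2n}\to\tG$ of the second extension, while $\kappa$ still refers to $E$.

\begin{proof}[Proof of (1)]
The fibre of $\kappa$ over $a\in A$ is the preimage in $G^{6r}$ of $k_{3r}^{-1}(a)$. The latter is a union of components of $\Omega_{3r}(P)$. By Lemma \ref{components} the fibre is definable in the pure group $G$. As $\kappa$ has finite image, it is definable in $\la G,A\ra$. Take its code as the parameter and apply Theorem \ref{interpret}(2).
\end{proof}

The remaining results come from the next two lemmas.

\begin{lemma}\label{cocycle}
There are $n$ and a map $\sigma:P\to P^{2n}$, semialgebraic over $\Ralg$, such that $s=k_n\circ\sigma$ is a section of $\tG\to P$ with $s(1)=1$, and the cocycle
\[
h:P^2\to Z,\qquad h(x,y)=s(x)s(y)s(xy)^{-1},
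\]
has the following properties. Its image is finite, its fibres are semialgebraic over $\Ralg$, and it equals $1$ near $(1,1)$.
\end{lemma}

\begin{proof}
By definable choice in the field $R$, the surjection $w_r:P^{2r}\to P$ has a section $\sigma_0$ which is semialgebraic over $\Ralg$. Choose $b\in P(\Ralg)$ near which $\sigma_0$ is continuous. Put $n=2r$ and $\sigma(x)=(\sigma_0(xb),\sigma_0(b)^*)$. Then $s$ is a section, $s(1)=1$, and $s$ is continuous near $1$. Moreover
\[
h(x,y)=k_{3n}\bigl(\sigma(x),\sigma(y),\sigma(xy)^*\bigr),
\]
and the argument on the right lies in $\Omega_{3n}(P)$. This set has finitely many components, each semialgebraic over $\Ralg$, and $k_{3n}$ is constant on each of them. This gives the first two properties. The third follows from continuity near $(1,1)$.
\end{proof}

Since $Z^0$ is divisible, $Z=Z^0\times\Phi$ for a finite subgroup $\Phi$, and $Z/\Tor(Z)$ is a $\mathbb Q$-vector space. Call a subgroup $B\leq Z$ \emph{full} if it is the preimage of a subspace of $Z/\Tor(Z)$, contains the values of $h$, and is infinite when $Z$ is.

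\begin{lemma}\label{elementary}
If $B$ is full and $R_0$ is a real closed subfield of $R$, then $B\,s(P(R_0))$ is an elementary substructure of $\la\tG,\cdot,A\ra$.
\end{lemma}

\begin{proof}
We have $B=B_0\times\Phi$, where $B_0=B\cap Z^0$ is divisible and contains $\Tor(Z^0)$. We claim that $B_0\prec Z^0$. This is trivial if $Z$ is finite. Otherwise take elementary extensions of $B_0$ and of $Z^0$ of the same cardinality $\lambda>|Z|$. They are divisible, and have no new torsion because the $m$-torsion is finite for each $m$. So both are isomorphic over $B_0$ to $B_0\oplus\mathbb Q^{(\lambda)}$, which proves the claim.

Identify $\tG$ with $Z\times P=Z^0\times\Phi\times P$ by $(z,x)\mapsto z\,s(x)$. Then $A$ becomes $Z^0\times(A\cap\Phi)\times\{1\}$, and the product becomes
\[
(z,x)(z',x')=(zz'h(x,x'),\,xx').
\]
By Lemma \ref{cocycle}, this defines $\la\tG,\cdot,A\ra$ in the disjoint union of the group $Z^0$ and the field $R$, with parameters from $B_0$ and $\Ralg$. The disjoint union of $B_0$ and $R_0$ is an elementary substructure, and there the same formulas define $B\,s(P(R_0))$.
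\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We may assume that $\CM$ is $\aleph_1$-saturated. Let $e=\dim Z$ and $\Tor(Z^0)\cong(\mathbb Q/\mathbb Z)^t$, and put $C=SO_2^{\,t}\times\mathbb G_a^{\,e-t}$. If $e>0$, then $Z/\Tor(Z)$ has infinite dimension, and we choose a full $B$ which contains the named elements and has $\dim_{\mathbb Q}B/\Tor(Z)=\aleph_0$. If $e=0$, take $B=Z$. Then $B_0\cong C(\Ralg)$: for $e>0$, both groups are countable, divisible and of infinite torsion-free rank, and they have isomorphic torsion.

By Lemma \ref{elementary} and the formulas in its proof, $\la\tG,\cdot,A\ra$ has an elementary substructure isomorphic to a semialgebraic one, $\la\tG',\cdot,A'\ra$, with universe $C(\Ralg)\times\Phi\times P(\Ralg)$. Put $G'=\tG'/A'$. This gives an extension elementarily equivalent to $E$, and the equivalence respects $\kappa$ because $\kappa$ is $0$-definable. We have $\dim\tG'=e+\dim P=\dim\tG$. If $\tG$ is definably compact, then $t=e$. So $\tG'$ is an extension of one definably compact group by another, and is definably compact.
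\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{structure}
In Theorem \ref{main}, suppose that $G$ is definably compact. Then $[\tG,\tG]$ is definable, definably connected and semisimple. It meets $Z(\tG)$ in a finite group, and $\tG=Z(\tG)^0\,[\tG,\tG]$.
\end{theorem}

By Fact \ref{ab}(3), this applies to every definably compact, definably connected group $\tG$, with $A=Z(\tG)$.

\begin{proof}
Let $D\leq Z$ be the group generated by the finitely many values of $h$. Then $U=D\,s(P)$ is a subgroup of $[\tG,\tG]$, with $U\cap Z=D$ and $\tG=ZU$. The last equation gives $U=[\tG,\tG]$.

We claim that $D$ is finite. It suffices to show that every homomorphism $\phi:D\to\mathbb Z$ is zero. Passing to an elementary extension does not change $D$, so assume that $\reals\subseteq R$. Using the Haar probability measure of the compact group $P(\reals)$, put
\[
f(x)=\int_{P(\reals)}\phi(h(x,z))\,dz\qquad(x\in P(\reals)).
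\]
The integrand is a semialgebraic function with finitely many values. Apply $\phi$ to the identity $h(x,y)h(xy,z)=h(y,z)h(x,yz)$ and integrate over $z$. This gives
\[
\phi(h(x,y))=f(x)+f(y)-f(xy)\qquad(x,y\in P(\reals)).
\]
Hence $a\,s(x)\mapsto\phi(a)+f(x)$ is a homomorphism from the group $D\,s(P(\reals))$ to $\reals$. For real $x$ the tuple $\sigma(x)$ is real, so $s(x)=k_n(\sigma(x))$ is a product of commutators in this group. Therefore $f=0$, and $\phi\circ h$ vanishes on $P(\reals)^2$. Every value of $h$ is attained on $P(\reals)^2$, so $\phi=0$ as claimed.

Since $D$ is finite, $U=[\tG,\tG]_m$ for some $m$. Thus $U$ is definable, and it is definably connected as a continuous image of $\tG^{2m}$. It is semisimple because $U/D\cong P$. Finally, $Z^0U$ is definable and of finite index, so it equals $\tG$.
\end{proof}

\section{The connection to $G/G^{00}$}

Recall that $\tG^{00}$ is the smallest type-definable subgroup of $\tG$ of bounded index \cite{BOPP}.

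\begin{theorem}\label{section}
Let $\CM$ be a sufficiently saturated o-minimal expansion of an ordered group, and let $\tG$ be definably compact and definably connected. Then $\tG\to\tG/\tG^{00}$ has a section which is an elementary embedding of groups. In particular $\tG\equiv\tG/\tG^{00}$.
\end{theorem}

\begin{proof}
Take $A=Z(\tG)$ and keep the notation of Section 5. By Fact \ref{ab}(2), $Z^{00}$ maps isomorphically onto a subspace of $Z/\Tor(Z)$. Let $B$ be the preimage of a complementary subspace, so that $Z=Z^{00}\times B$. The group $B$ is full, because it contains $\Tor(Z)$, which contains the finite group $D$ and is infinite when $Z$ is. By Lemma \ref{elementary},
\[
\Gamma=B\,s(P(\reals))\prec\tG .
\]
It remains to show that $\Gamma$ is a complement to $\tG^{00}$.

Let $\mu$ be the kernel of the standard part map $P\to P(\reals)$. Then $P=\mu\rtimes P(\reals)$, and $\mu=P^{00}$ by Fact \ref{ss}(4). The set $h^{-1}(1)$ is a neighbourhood of $(1,1)$ defined over $\Ralg$, so it contains $\mu\times\mu$. Hence
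\[
N=Z^{00}s(\mu)
\]
is a type-definable subgroup of $\tG$. The decompositions of $Z$ and $P$ give $\tG=\Gamma N$ and $\Gamma\cap N=1$. As $\Gamma$ has bounded size, $\tG^{00}\subseteq N$.

Conversely, $\tG^{00}\cap Z$ and the image of $\tG^{00}$ in $P$ are type-definable and of bounded index in $Z$ and $P$. They therefore contain $Z^{00}$ and $\mu$, which are the kernel and the image of $N\to P$. So $\tG^{00}=N$. The inverse of the isomorphism $\Gamma\to\tG/\tG^{00}$ is the required section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} E. Baro, \emph{The derived subgroup of linear and simply-connected o-minimal groups}, arXiv:1802.07109.

\bibitem{BOPP} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, \emph{A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem{BPP} A. Berarducci, Y. Peterzil and A. Pillay, \emph{Group covers, o-minimality, and categoricity}, arXiv:1009.5097.

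\bibitem{CP} A. Conversano and A. Pillay, \emph{On Levi subgroups and the Levi decomposition for groups definable in o-minimal structures}, arXiv:1111.2369.

\bibitem{EO} M. Edmundo and M. Otero, \emph{Definably compact abelian groups}, J. Math. Log. 4 (2004), 163--180.

\bibitem{ES} P. Eleftheriou and S. Starchenko, \emph{Groups definable in ordered vector spaces over ordered division rings}, J. Symbolic Logic 72 (2007), 1108--1140.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, de Gruyter, Berlin, 1998.

\bibitem{NIP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008), 563--596.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011), 71--106; arXiv:0811.0089.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay, \emph{On groups and rings definable in o-minimal expansions of real closed fields}, Bull. London Math. Soc. 28 (1996), 7--14.

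\bibitem{Pe} Y. Peterzil, \emph{Returning to semi-bounded sets}, J. Symbolic Logic 74 (2009), 597--617.

\bibitem{PPS1} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem{PPS2} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Simple algebraic and semialgebraic groups over real closed fields}, Trans. Amer. Math. Soc. 352 (2000), 4421--4450.

\bibitem{PPS3} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Linear groups definable in o-minimal structures}, J. Algebra 247 (2002), 1--23.

\bibitem{PSta} Y. Peterzil and S. Starchenko, \emph{Definable homomorphisms of abelian groups in o-minimal structures}, Ann. Pure Appl. Logic 101 (2000), 1--27.

\bibitem{PSte} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. (2) 59 (1999), 769--786.

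\bibitem{Pi88} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{Pi04} A. Pillay, \emph{Type-definability, compact Lie groups, and o-minimality}, J. Math. Log. 4 (2004), 147--162.

\end{thebibliography}
\end{document}
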